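\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\dAMP}{\delta_{\mathrm{AMP}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Optimization-based AMP for Phase Retrieval:\\ A Short Proof of the Recovery Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit AMP.A, the message passing algorithm that Ma, Xu and Maleki designed for recovering a signal from phaseless measurements. Their main theorem says that, for complex signals and in the absence of noise, its state evolution converges to exact recovery whenever the number of measurements per unknown exceeds $\frac{64}{\pi^2}-4$. We give a short, self-contained proof with the same threshold and the same initial conditions. A single one-step estimate replaces their region-by-region study of the dynamics. A comparison of two quadratic polynomials replaces their numerically assisted proof of the underlying elliptic integral inequality. The only numerical input is $3.1<\pi<22/7$. The argument also proves their theorem for real signals, where the threshold is $\frac{\pi^2}{4}-1$.
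\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Notations}
Vectors and matrices are set in bold. We write $\bar z$ for the complex conjugate, $\bm A^{\mathrm H}$ for the conjugate transpose, and $x_+$ for $\max\{x,0\}$. The centered real and circular complex Gaussian laws of variance $v$ are $\mathcal N(0,v)$ and $\mathcal{CN}(0,v)$. Results of \cite{MXM} are quoted with the numbering of its arXiv version.

\subsection{Informal statement of our results}
In noiseless phase retrieval one observes the moduli
\[
y_j=|(\bm A\bm x_*)_j|,\qquad j=1,\dots,m,
\]
and seeks $\bm x_*\in\mathbb C^n$ up to a global phase. Starting from an $\ell_2$-regularized least squares fit to these moduli, Ma, Xu and Maleki \cite{MXM} derived an approximate message passing (AMP) algorithm, which they named AMP.A:
\begin{equation}\label{eq:amp}
\bm p^t=\bm A\bm x^t-\frac2\delta\, g(\bm p^{t-1},\bm y),\qquad
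\bm x^{t+1}=2\left[-d_t\,\bm x^t+\bm A^{\mathrm H}g(\bm p^t,\bm y)\right].
\end{equation}
Here $\delta$ is the limit of $m/n$, the function $g(p,y)=yp/|p|-p$ acts entrywise, and $d_t=\frac1m\sum_j\frac{y_j}{2|p^t_j|}-1$. For large Gaussian $\bm A$, the iterate $\bm x^t$ is modeled as $\alpha_t\bm x_*$ plus Gaussian noise of variance $\sigma_t^2$. The pair $(\alpha_t,\sigma_t^2)$ obeys a deterministic recursion, the state evolution (SE). We give new proofs of the following two results of \cite{MXM}, the first of which is the main theorem of that paper.

\medskip
\noindent\textbf{Informal result 1.} For complex signals and $\delta>\frac{64}{\pi^2}-4$, the SE converges to exact recovery from every initial state with $0<|\alpha_0|\le1$ and $\sigma_0^2\le1$.

\medskip
\noindent\textbf{Informal result 2.} For real signals and $\delta>\frac{\pi^2}{4}-1$, the same holds from every initial state with $\alpha_0\ne0$.

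\medskip
Call the curve of states whose $\alpha$-coordinate is positive and unchanged by one iteration the \emph{nullcline}. A proof has two tasks, and we shorten both.
\begin{enumerate}
\item The variance must be shown to decrease on the nullcline. This is a sharp inequality between elliptic integrals. In polar coordinates these integrals have power series with nonnegative coefficients. Three terms of each series and one application of Cauchy--Schwarz then suffice.
\item The states off the nullcline must be controlled, although the variance update is not monotone. We do not determine where monotonicity fails. We bound the resulting loss by one explicit square, and show that it uses at most half of the margin gained by taking $\delta$ above the threshold.
\end{enumerate}

\subsection{Related work}

\subsubsection{Existing theoretical work}
The only earlier proof of the main theorem that we know of is in \cite[Section 4.3]{MXM}; the conference version \cite{MXMconf} refers to it. That proof consists of fourteen lemmas (Lemmas 5--18). For the first task it splits the parameter range in two, treating one part by numerical checks on thirteen intervals and the other by repeated differentiation of elliptic integrals. For the second task it follows the trajectory through several regions of the plane, one of which requires three further cases in $(\alpha,\delta)$.

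We keep several ideas from that proof. Our Lyapunov function is the bound called $B_2$ in \cite[Section 4.3.5]{MXM}. Our Lemma~\ref{lem:null} is a non-strict form of their Lemma 5, and the upper bound in our Lemma~\ref{lem:slope} corresponds to their Lemma 10(iv). Bounding the variance from below by completing a square is the idea of their Lemma 12. What is new is the proof of Lemma~\ref{lem:null} and of its real analogue, and the uniform estimate in Lemma~\ref{lem:step}. The latter makes the regions and their Lemmas 13--18 unnecessary. No result of \cite{MXM} is assumed in our proofs.

The update of $\alpha_t$ is the function that occurs in Haagerup's bound for the complex Grothendieck constant \cite{Haagerup}. Its power series is classical, and the averaging argument by which we compute the SE maps in Appendix~\ref{app:maps} is his.

\subsubsection{Existing work based on AMP}
AMP originates in \cite{DMM}, and the generalized form behind \eqref{eq:amp} in \cite{Rangan}. State evolution was made rigorous in \cite{BM,JM}. Later work treats AMP for phase retrieval from a spectral initialization \cite{MV} and, for the Bayes-optimal algorithm with real signals, from a random one \cite{CSX}. The SE in \cite{CSX} reduces to a one-dimensional map and is different from the recursion studied here.

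\subsection{Organization of the paper}
Sections~\ref{sec:complex} and~\ref{sec:real} state the complex and the real theorem. Section~\ref{sec:proofs} proves the complex one. Appendix~\ref{app:maps} evaluates the Gaussian expectations that define the SE, and Appendix~\ref{app:real} makes the changes needed for real signals.

\section{Asymptotic analysis of AMP.A}\label{sec:complex}

\subsection{Asymptotic framework and state evolution}

\begin{definition}[{\cite[Definition 2]{MXM}}, noiseless case]\label{def:se}
Let $Z,B\sim\mathcal{CN}(0,1/\delta)$ be independent. For $\alpha\in\mathbb C$ and $\sigma\ge0$, not both zero, put $P=\alpha Z+\sigma B$ and
\[
\psi_1(\alpha,\sigma^2)=\Ex\left[\frac{\bar ZP}{|Z|\,|P|}\right],\qquad
\psi_2(\alpha,\sigma^2)=4\,\Ex\left[(|P|-|Z|)^2\right].
\]
The state evolution is the recursion
\begin{equation}\label{eq:se}
\alpha_{t+1}=\psi_1(\alpha_t,\sigma_t^2),\qquad \sigma_{t+1}^2=\psi_2(\alpha_t,\sigma_t^2).
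\end{equation}
\end{definition}

This recursion describes the regime in which $m/n\to\delta$, the entries of $\bm A$ are i.i.d.\ $\mathcal{CN}(0,1/m)$, $\|\bm x_*\|^2/n\to1$, and $\bm x^0$ is independent of $\bm A$. In that regime, \cite[Theorem 1]{MXM} identifies $(1-|\alpha_t|)^2+\sigma_t^2$ as the limiting mean square error, up to phase, of a smoothed version of \eqref{eq:amp}. We mention this only as motivation. Everything below concerns the deterministic recursion \eqref{eq:se}.

\subsection{Convergence of the SE for the noiseless model}

\begin{theorem}[convergence of SE; {\cite[Theorem 2]{MXM}}]\label{thm:complex}
Let $\delta>\dAMP\triangleq\frac{64}{\pi^2}-4$. Every trajectory of \eqref{eq:se} with $0<|\alpha_0|\le1$ and $0\le\sigma_0^2\le1$ satisfies
\[
|\alpha_t|\to1\quad\text{and}\quad\sigma_t^2\to0\qquad(t\to\infty).
\]
\end{theorem}

We prove this in Section~\ref{sec:main}. The threshold cannot be lowered; see Remark~\ref{rem:sharp}.

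\section{Extension to real-valued signals}\label{sec:real}

For real signals, $\alpha$ is real and $Z,B\sim\mathcal N(0,1/\delta)$ are independent. With $P=\alpha Z+\sigma B$, the noiseless SE maps of \cite[Definition 3]{MXM} are
\begin{equation}\label{eq:realmaps}
\psi_1(\alpha,\sigma^2)=\Ex[\sign(ZP)],\qquad \psi_2(\alpha,\sigma^2)=\Ex\left[(|P|-|Z|)^2\right].
\end{equation}

\begin{theorem}[convergence of SE; {\cite[Theorem 5]{MXM}}]\label{thm:real}
Let $\delta>\frac{\pi^2}{4}-1$. For the maps \eqref{eq:realmaps}, every trajectory of \eqref{eq:se} with $\alpha_0\ne0$ and $0\le\sigma_0^2<\infty$ satisfies $|\alpha_t|\to1$ and $\sigma_t^2\to0$.
\end{theorem}

The proof is in Appendix~\ref{app:real}.

\section{Proofs of the main results}\label{sec:proofs}

We use the constants
\[
b\triangleq\frac\pi4,\qquad \beta\triangleq b^2,\qquad
\lambda\triangleq\frac{\beta}{1-\beta}=\frac4{\dAMP},\qquad \varphi\triangleq\frac{1+\sqrt5}2 .
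\]
From $3.1<\pi<22/7$ we get $0.6<\beta<0.618$, hence $b>0.77$ and $\lambda<1.618$. In particular,
\begin{equation}\label{eq:const}
\frac35<\beta<\frac{54}{87},\qquad \lambda<\varphi<2,\qquad (2-b)\lambda<2 .
\end{equation}

\subsection{Background on elliptic integrals}

For $u\in[0,1]$ write $\Delta=(1-u\sin^2\theta)^{1/2}$ and define
\[
E(u)\triangleq\int_0^{\pi/2}\Delta\dd\theta,\quad
a(u)\triangleq\int_0^{\pi/2}\frac{\cos^2\theta}{\Delta}\dd\theta,\quad
c(u)\triangleq\frac{E(u)+u\,a(u)}2,\quad
f(u)\triangleq(1-u)\,a(u)^2 .
\]
The function $a$ increases continuously from $b$ to $1$, and $c(0)=b$, $c(1)=1$. The function $f$ is nonincreasing, because $(1-u)/\Delta^2$ is nonincreasing in $u$ for each $\theta$. Integrating the binomial series of $1/\Delta$ term by term gives
\begin{equation}\label{eq:series}
a(u)=b\left(1+\tfrac18u+\tfrac3{64}u^2+\cdots\right),\qquad 0\le u\le1,
\end{equation}
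where all coefficients are positive.

\begin{lemma}\label{lem:ell}
For $0\le u<1$,
\begin{enumerate}
\item[(i)] $\displaystyle\frac{(c-a)^2}{1-u}\le\frac{u^2}{64}$;
\item[(ii)] $\displaystyle 1-\beta\le\frac{1-c^2}{1-u}\le 1-\beta+\frac{2-3\beta}2\,u+\frac{5\beta-3}2\,u^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\int_0^{\pi/2}\Delta^{-1}\sin^2\theta\dd\theta$, so that $E=a+(1-u)S$ and $E'=-S/2$. Integrating
\[
\frac{\partial}{\partial\theta}\,\frac{\sin\theta\cos\theta}{\Delta}
=\frac{\cos^2\theta-\sin^2\theta}{\Delta}+\frac{u\sin^2\theta\cos^2\theta}{\Delta^3}
\]
over $[0,\pi/2]$ gives $S=a+2ua'$. Substituting these relations into $2c=E+ua$ and its derivative, we find
\begin{equation}\label{eq:ode}
c-a=u(1-u)\,a',\qquad c'=\frac a4 .
\end{equation}

\textit{Part (i):} By the substitution $x=\sin^2\theta$ and Cauchy--Schwarz,
\[
(4a')^2=\left(\int_0^1\frac{\sqrt{x(1-x)}}{(1-ux)^{3/2}}\dd x\right)^2
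\le\int_0^1x\dd x\int_0^1\frac{1-x}{(1-ux)^3}\dd x=\frac12\cdot\frac1{2(1-u)} .
\]
(The last integrand has antiderivative $-\frac1{2(1-u)}\big(\frac{1-x}{1-ux}\big)^2$.) Now use the first identity in \eqref{eq:ode}.

\textit{Part (ii):} By \eqref{eq:series} and $c'=a/4$, we have $c^2=\sum_{j\ge0}p_ju^j$ with $p_j\ge0$, $p_0=\beta$, $p_1=\beta/2$ and $\sum_jp_j=c(1)^2=1$. Therefore
\[
\frac{1-c^2}{1-u}=\sum_{k\ge0}w_ku^k,\qquad w_k=\sum_{j>k}p_j\ge0 .
\]
Here $w_0=1-\beta$, which gives the lower bound, and $w_1=(2-3\beta)/2$. Letting $u\uparrow1$ gives $\sum_kw_k=2c(1)c'(1)=1/2$. So $\sum_{k\ge2}w_k=(5\beta-3)/2$, and the upper bound follows from $u^k\le u^2$ for $k\ge2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:complex}}\label{sec:main}

\subsubsection{Roadmap of the proof}\label{sec:roadmap}

Since the law of $B$ is rotation invariant, rotating $\alpha$ rotates $\psi_1$ by the same angle and leaves $\psi_2$ unchanged. We may thus take $\alpha_0>0$. Put
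\[
r_t\triangleq\sqrt{\alpha_t^2+\sigma_t^2},\qquad u_t\triangleq\frac{\alpha_t^2}{r_t^2},\qquad q\triangleq\frac{\dAMP}\delta\in(0,1).
\]
In these coordinates the SE reads (see Appendix~\ref{app:maps})
\begin{equation}\label{eq:polar}
\alpha_{t+1}=\sqrt{u_t}\,a(u_t),\qquad \sigma_{t+1}^2=q\lambda\,D(\alpha_t,r_t),\qquad
D(\alpha,r)\triangleq1+r^2-2r\,c(\alpha^2/r^2).
\end{equation}
In particular, $0<\alpha_t\le1$ for all $t\ge1$. We record two more consequences of \eqref{eq:polar}:
\begin{equation}\label{eq:two}
f(u_t)=\frac{\sigma_t^2}{\alpha_t^2}\,\alpha_{t+1}^2,\qquad\qquad \sigma_{t+1}^2\ge q\beta\,(1-u_t).
\end{equation}
The identity holds because $\sigma_t^2/\alpha_t^2=(1-u_t)/u_t$. The inequality follows from $D=(r-c)^2+1-c^2$ and the lower bound in Lemma~\ref{lem:ell}(ii).

The nullcline consists of the states with $\alpha=\sqrt u\,a(u)$ and $r=a(u)$, where $0<u\le1$. Such a state has variance $f(u)$. Our first lemma bounds $D$ there, and the second bounds its change as we move away with $\alpha$ fixed.

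\begin{lemma}\label{lem:null}
For $0<u\le1$, we have $\lambda\,D\big(\sqrt u\,a(u),\,a(u)\big)\le f(u)$.
\end{lemma}

\begin{lemma}\label{lem:slope}
For $0<\alpha\le1$ and $\alpha<r\le\varphi$, we have $2(r-b)\le\partial_rD(\alpha,r)\le2r/\lambda$.
\end{lemma}

The point of the nullcline with first coordinate $\alpha_t$ has variance $f(u_{t-1})$. We track the larger of this variance and the actual one:
\[
V_t\triangleq\max\{\sigma_t^2,\,f(u_{t-1})\},\qquad t\ge1 .
\]
The two lemmas above lead to the following estimate.

\begin{lemma}\label{lem:step}
Let $\kappa\triangleq(1+q)/2<1$. If $t\ge1$ and $V_t\le\varphi$, then $f(u_t)\le V_t$ and $\sigma_{t+1}^2\le\kappa V_t$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Since $r_0\le\sqrt2<2b\le2c(u_0)$, we have $D(\alpha_0,r_0)\le1$, so $\sigma_1^2\le\lambda<\varphi$. Also $f\le1$, and hence $V_1\le\varphi$. By Lemma~\ref{lem:step} and induction, $V_t$ is nonincreasing.

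Suppose that its limit is positive. Then $V_{t+1}/V_t\to1$, so for all large $t$,
\[
\sigma_{t+1}^2\le\kappa V_t\le\sqrt\kappa\,V_{t+1}.
\]
This forces $V_{t+1}=f(u_t)$. Dividing by $\alpha_{t+1}^2$ and using \eqref{eq:two}, we get
\[
\frac{\sigma_{t+1}^2}{\alpha_{t+1}^2}\le\sqrt\kappa\,\frac{\sigma_t^2}{\alpha_t^2}.
\]
Hence $V_{t+1}=f(u_t)\le\sigma_t^2/\alpha_t^2\to0$, a contradiction.

So $V_t\to0$, which gives $\sigma_t^2\to0$. Moreover, $\beta(1-u_t)\le f(u_t)\to0$, and thus $\alpha_{t+1}=\sqrt{u_t}\,a(u_t)\to1$.
\end{proof}

It remains to prove the three lemmas.

\subsubsection{Proof of Lemma~\ref{lem:null}}
At the point in question, $D=1-c^2+(c-a)^2$. Both sides of the claim vanish at $u=1$, so let $u<1$. Lemma~\ref{lem:ell} and the square of \eqref{eq:series} give, respectively,
\[
\frac{D}{1-u}\le1-\beta+\frac{2-3\beta}2\,u+\left(\frac{5\beta-3}2+\frac1{64}\right)u^2,
\qquad
\frac{f}{\lambda(1-u)}\ge(1-\beta)\left(1+\frac u4+\frac{7u^2}{64}\right).
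\]
The second quadratic minus the first equals
\[
\frac{5\beta-3}4\,u(1-u)+\frac{54-87\beta}{64}\,u^2,
\]
which is nonnegative by \eqref{eq:const}. \qed

\subsubsection{Proof of Lemma~\ref{lem:slope}}
Let $u=\alpha^2/r^2$. Since $c'=a/4$,
\[
\partial_rD=2r-2c(u)+4u\,c'(u)=2r-E(u).
\]
Integrating $\Delta^2\le\Delta\le1$ gives $b(2-u)\le E(u)\le2b$, and the lower bound on $\partial_rD$ follows. For the upper bound, note that $2-u\ge r$. This is clear if $r\le1$, while for $1\le r\le\varphi$,
\[
2-u-r\ge2-\frac1{r^2}-r=\frac{(r-1)(1+r-r^2)}{r^2}\ge0 .
\]
Therefore $\partial_rD\le(2-b)r\le2r/\lambda$, by \eqref{eq:const}. \qed

\subsubsection{Proof of Lemma~\ref{lem:step}}\label{sec:step}
Write $u=u_{t-1}$, $a=a(u)$ and $f=f(u)$.

If $u_t\ge u$, then $f(u_t)\le f$. If $u_t<u$, then $\alpha_{t+1}\le\alpha_t$ by \eqref{eq:polar}, and so $f(u_t)\le\sigma_t^2$ by \eqref{eq:two}. This proves the first claim.

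For the second claim, note that $\alpha_t^2=ua^2$. Hence $r_t^2-a^2=\sigma_t^2-f$, and $\lambda D(\alpha_t,a)\le f$ by Lemma~\ref{lem:null}. Since $r_t^2\le1+\varphi=\varphi^2$, both $a$ and $r_t$ lie in $[\alpha_t,\varphi]$. We may therefore integrate the bounds of Lemma~\ref{lem:slope} between them.

\medskip
\textit{Case I: $r_t\ge a$.} The upper bound gives $\lambda D(\alpha_t,r_t)\le f+r_t^2-a^2=\sigma_t^2$. Thus $\sigma_{t+1}^2\le q\sigma_t^2\le\kappa V_t$.

\medskip
\textit{Case II: $r_t<a$.} The lower bound gives
\[
D(\alpha_t,r_t)\le D(\alpha_t,a)+\int_{r_t}^a2(b-r)\dd r\le\frac f\lambda+(b-r_t)_+^2 .
\]
Let $\varepsilon=(1-q)(1-u)\in[0,1]$. By $a\ge b$ and \eqref{eq:two},
\[
r_t^2=ua^2+\sigma_t^2\ge\beta u+q\beta(1-u)=\beta(1-\varepsilon)\ge b^2(1-\varepsilon)^2 .
\]
Hence $(b-r_t)_+^2\le\beta\varepsilon^2\le(1-q)^2f$. Finally, $\lambda q(1-q)\le\lambda/4<1/2$, so
\[
\sigma_{t+1}^2\le\left[q+\lambda q(1-q)^2\right]f\le\left[q+\frac{1-q}2\right]f\le\kappa V_t .
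\]
This proves the lemma, and with it Theorem~\ref{thm:complex}. \qed

\begin{remark}\label{rem:sharp}
The relations \eqref{eq:two} also hold when $\delta<\dAMP$, that is, when $q>1$. They give
\[
\frac{\sigma_{t+1}^2}{\alpha_{t+1}^2}\ge\frac{q\beta}{a(u_t)^2}\cdot\frac{\sigma_t^2}{\alpha_t^2}.
\]
Choose $u_0\in(0,1)$ so small that $a(u_0)^2<q\beta$. By induction $u_t\le u_0$ for all $t$, so $\sigma_t^2/\alpha_t^2$ grows geometrically. Then $u_t\to0$ and $\alpha_t\to0$. Thus the conclusion of Theorem~\ref{thm:complex} fails for every $\delta<\dAMP$.
\end{remark}

\appendix

\section{Simplification of the SE maps}\label{app:maps}

The formulas \eqref{eq:polar} are the integral expressions for $\psi_1$ and $\psi_2$ given in \cite{MXM}, with $\theta$ replaced by $\pi/2-\theta$. For completeness we derive them from Definition~\ref{def:se}, by the method of \cite{Haagerup}. We use two classical formulas \cite{Sheppard,Nabeya}: if $X,X'\sim\mathcal N(0,1)$ are jointly Gaussian with correlation $\rho$, then
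\begin{equation}\label{eq:classical}
\Ex[\sign(XX')]=\frac2\pi\arcsin\rho,\qquad
\Ex|XX'|=\frac2\pi\left(\sqrt{1-\rho^2}+\rho\arcsin\rho\right).
\end{equation}
For a complex number $z\ne0$ write $z_\theta=\mathrm{Re}(e^{-\ii\theta}z)$. Then
\[
\frac z{|z|}=\frac14\int_0^{2\pi}\sign(z_\theta)\,e^{\ii\theta}\dd\theta,\qquad |z|=\frac14\int_0^{2\pi}|z_\theta|\dd\theta .
\]
Let $\alpha>0$, $r^2=\alpha^2+\sigma^2$ and $u=\alpha^2/r^2$. The real Gaussians $Z_\theta$ and $P_{\theta'}$ have variances $\frac1{2\delta}$ and $\frac{r^2}{2\delta}$, and correlation $\sqrt u\cos(\theta-\theta')$. Apply \eqref{eq:classical} under the double integral over $(\theta,\theta')$, and reduce to a quarter period by symmetry. This gives
\begin{align*}
\psi_1&=\int_0^{\pi/2}\sin\theta\,\arcsin(\sqrt u\sin\theta)\dd\theta=\sqrt u\,a(u),\\
\Ex|ZP|&=\frac r{2\delta}\int_0^{\pi/2}\left[\Delta+\sqrt u\sin\theta\,\arcsin(\sqrt u\sin\theta)\right]\mathrm{d}\theta=\frac{r\,c(u)}\delta,
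\end{align*}
where the first integral is evaluated by parts. Hence $\psi_2=\frac4\delta\left(1+r^2-2r\,c(u)\right)$. Since $4/\delta=q\lambda$, this is \eqref{eq:polar}.

\section{Asymptotic analysis of real-valued AMP.A}\label{app:real}

We prove Theorem~\ref{thm:real}. By symmetry, take $\alpha_0>0$. Redefine the constants by
\[
b=\frac2\pi,\qquad \beta=b^2,\qquad \lambda=\frac\beta{1-\beta}=\left(\frac{\pi^2}4-1\right)^{-1}<1,\qquad q=\frac1{\lambda\delta}\in(0,1).
\]
For $u=\sin^2\omega$ with $0\le\omega\le\pi/2$, redefine
\[
a(u)=\frac{b\,\omega}{\sin\omega},\qquad c(u)=b(\cos\omega+\omega\sin\omega),\qquad f(u)=(1-u)a(u)^2=\beta\,\omega^2\cot^2\omega .
\]
By \eqref{eq:classical}, the SE again has the form \eqref{eq:polar}. As before, $a$ increases continuously from $b$ to $1$, and $f$ is nonincreasing. Since $c'(u)=a(u)/2$, the positive function $c$ is convex, and so is $c^2$. As $c(0)^2=\beta$ and $c(1)=1$, we get $1-c^2\ge(1-\beta)(1-u)$. Hence \eqref{eq:two} holds.

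\medskip
\textit{Analogue of Lemma~\ref{lem:slope}.} Now $\partial_rD=2r-2c+4uc'=2r-2b\cos\omega$. This lies between $2(r-b)$ and $2r/\lambda$ for all $r>\alpha$, with no upper restriction on $r$.

\medskip
\textit{Analogue of Lemma~\ref{lem:null}.} Both sides vanish at $u=1$. For $0<u<1$ put $y=\omega\cot\omega>0$, $z=\beta\omega^2\in(0,1)$ and $\eta=1-2\beta$. Note that $\eta>1/8$, since $\pi^2>64/7$. We have $1+a^2-2ac=1-z-2\beta y+\beta y^2$ and $f/\lambda=(1-\beta)y^2$, so the claim is equivalent to
\begin{equation}\label{eq:realgoal}
\frac{1-z}y\le1-\eta+\eta y .
\end{equation}
Euler's partial fraction expansion of the tangent reads
\[
\frac1y=\frac{\tan\omega}\omega=2\beta\sum_{k=1,3,5,\dots}\frac1{k^2-z}.
\]
The terms with $k\ge3$ contribute $\eta$ at $z=0$, and therefore at most $\eta/(1-z/9)$ in general. Thus
\begin{equation}\label{eq:realh}
\frac{1-z}y\le1-\eta+\eta h,\qquad\text{where}\quad h\triangleq\frac{1-z}{1-z/9}\le1-\frac{8z}9 .
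\end{equation}
It follows that $(1-z)/y\le1-8\eta z/9\le1-z/9$, which says that $h\le y$. Inserting this in \eqref{eq:realh} proves \eqref{eq:realgoal}.

\medskip
The proof in Section~\ref{sec:step} now applies as written. The hypothesis $V_t\le\varphi$ can be dropped, since it served only to place $r_t$ in the range of Lemma~\ref{lem:slope}. So $V_t$ is nonincreasing for every initial state with $\alpha_0>0$. The last two paragraphs of the proof of Theorem~\ref{thm:complex} in Section~\ref{sec:roadmap} then give $\sigma_t^2\to0$ and $\alpha_t\to1$. \qed

\end{document}
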